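# Universal C\*-algebraic quantum groups from multiplier Hopf \*-algebras, without assuming a Haar functional

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kustermans constructed a universal C\*-algebraic quantum group from any multiplier Hopf \*-algebra with a positive Haar functional. We replace this hypothesis by necessary and sufficient conditions that mention no invariant functional. In particular, a multiplier Hopf \*-algebra of operators has a positive Haar functional if and only if it is spanned by positive definite elements. This extends the Dijkhuizen–Koornwinder theorem from compact quantum groups to all algebraic quantum groups. In the presence of a group-like projection, we also prove the converse of Kustermans' theorem.

## 1. Introduction

Let $(A,\Delta)$ be a non-zero multiplier Hopf \*-algebra [VD94]. An *integral* is a non-zero left or right invariant functional on $A$. We call $A$ an *algebraic quantum group* if it has a positive left integral.

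### Previous results

Kustermans [K97], building on [KVD], proved that an algebraic quantum group embeds in its enveloping C\*-algebra $A_u$. The coproduct extends to $A_u$, which carries left and right invariant KMS weights, a unitary antipode, a scaling group and a modular element. He later constructed the universal version of every locally compact quantum group [K01].

In both settings the existence of the Haar measure is an axiom. Deriving it from other natural axioms is a long-standing problem, raised in the introduction of [K97] and again in [VD19]. The best existence theorems I know for multiplier Hopf \*-algebras concern special classes.

* **Compact.** Woronowicz proved the existence of the Haar state ([W], see also [VD95]). Dijkhuizen and Koornwinder [DK, Theorem 3.10] proved that a *unital* Hopf \*-algebra has a positive integral if and only if it is spanned by coefficients of unitary corepresentations.
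* **Discrete.** This case is due to Effros–Ruan [ER] and Van Daele [VD96].
* **Symmetries of discrete structures.** Rollier and Vaes [RV] constructed Haar functionals on quantum automorphism groups of connected locally finite graphs. Rollier [R24] extended this to structures on discrete quantum spaces. Both use a rigid category of bimodules over a given direct sum of matrix algebras.

### New results

Let $\mathcal E$ be the convolution \*-algebra of compactly supported functionals on $A$, defined in Section 2. It acts on $A$ by $\nu\triangleright a=(\iota\otimes\nu)\Delta(a)$.

Call $f\in A$ *positive definite* if $(\nu^*\nu)(f)\ge0$ for all $\nu\in\mathcal E$, and let $P$ be the set of such elements. Diagonal coefficients of unitary corepresentations are examples, whenever they lie in $A$. A sesquilinear form on an $\mathcal E$-submodule of $A$ is *invariant* if $\langle\nu\triangleright x,y\rangle=\langle x,\nu^*\triangleright y\rangle$.

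**Theorem A.** *For a multiplier Hopf \*-algebra $A$, the following are equivalent.*

* (a) *$A$ has a positive left integral.*
* (b) *$P$ spans $A$, and the positive functionals on $A$ separate its points.*
* (c) *$P$ spans $A$, and $A$ has an integral, not assumed positive.*
* (d) *$A$ has an invariant inner product, and $P\neq\{0\}$.*

*In particular, all the conclusions of [K97] hold under (b) or (d), neither of which assumes an invariant functional.*

The separation condition in (b) holds for every \*-algebra of Hilbert space operators. If $A$ is unital, then $1\in P$, and (a)⇔(d) recovers the theorem of [DK]. Theorem A assumes no compactness, discreteness, traciality or action on a discrete space, and it covers every algebraic quantum group.

A *group-like projection* is a non-zero projection $h\in A$ with
$$\Delta(h)(1\otimes h)=h\otimes h=\Delta(h)(h\otimes1).$$
Examples are the unit in the compact case, the support of the counit in the discrete case, and the indicator function of a compact open subgroup.

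**Theorem B.** *Suppose that $A$ contains a group-like projection. Then $A$ has a positive left integral if and only if it has a C\*-norm, with completion $B$, such that $\Delta$ extends to a non-degenerate \*-homomorphism $B\to M(B\otimes_{\min}B)$.*

Section 7 gives applications to quotients and to quantum groups defined by generators and relations.

I do not know whether the separation condition in (b), or the projection in Theorem B, can be omitted. The existence problem for Haar weights outside the multiplier Hopf setting is not addressed.

## 2. Preliminaries

Tensor products are algebraic unless stated otherwise, and sesquilinear forms are linear in the first variable. We use Sweedler notation with the usual covering convention.

The four *Galois maps*, sending $a\otimes b$ to $\Delta(a)(1\otimes b)$, $\Delta(a)(b\otimes1)$, $(1\otimes b)\Delta(a)$ and $(b\otimes 1)\Delta(a)$, are bijections of $A\otimes A$. There is a counit $\varepsilon$ and a bijective antipode $S$, with $S(a^*)=S^{-1}(a)^*$ [VD94]. Finite subsets of $A$ have left and right local units [DVZ, Proposition 2.2], hence also self-adjoint two-sided ones.

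Let $\mathcal E$ be the space of functionals $\nu$ with $\nu=\nu(e\,\cdot\,e)$ for some $e=e^*\in A$. They extend to $M(A)$ by $\nu(m)=\nu(eme)$. Put
$$(\nu\nu')(a)=(\nu\otimes\nu')\Delta(a),\qquad \nu^*(a)=\overline{\nu(S(a)^*)}.$$
Writing $e\otimes e=\sum(p_i\otimes1)\Delta(q_i)$ and taking a local unit for the $q_i$ shows that $\nu\nu'\in\mathcal E$. So $\mathcal E$ is a \*-algebra with unit $\varepsilon$, and $(\nu\nu')(1)=\nu(1)\nu'(1)$. It separates the points of $A$. Moreover $A$ is an $\mathcal E$-bimodule under
$$\nu\triangleright a=(\iota\otimes\nu)\Delta(a),\qquad a\triangleleft\nu=(\nu\otimes\iota)\Delta(a).$$

Now let $C$ be a multiplier Hopf \*-algebra with an integral. The following facts are from [VD98, Sections 3 and 4] and require no positivity.

**(F1)** There is a left integral $\varphi$. It is faithful: $\varphi(xC)=0$ or $\varphi(Cx)=0$ implies $x=0$. The functional $\psi=\varphi S$ is a right integral, and
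$$(\iota\otimes\varphi)((1\otimes a)\Delta(b))=S\big((\iota\otimes\varphi)(\Delta(a)(1\otimes b))\big).\tag{1}$$

**(F2)** There are automorphisms $\sigma,\sigma'$, an invertible group-like element $\delta\in M(C)$ and a scalar $\tau$ such that $S^2,\sigma,\sigma'$ commute and
$$\varphi(xy)=\varphi(y\sigma(x)),\quad \psi(xy)=\psi(y\sigma'(x)),\quad(\varphi\otimes\iota)\Delta(x)=\varphi(x)\delta,\quad\psi=\varphi(\cdot\,\delta),$$
$$\varphi\sigma=\varphi,\quad\varphi S^2=\tau\varphi,\quad\sigma(\delta)=\tau^{-1}\delta,\quad\sigma'=\operatorname{Ad}(\delta)\sigma,\quad\sigma S\sigma'=S,$$
$$\Delta\sigma=(S^2\otimes\sigma)\Delta,\qquad\Delta\sigma'=(\sigma'\otimes S^{-2})\Delta .$$

**(F3)** The spaces $\{\varphi(\cdot\,x)\}$, $\{\varphi(x\,\cdot)\}$, $\{\psi(\cdot\,x)\}$ and $\{\psi(x\,\cdot)\}$, with $x\in C$, coincide. This space $\widehat C$ is a \*-subalgebra of $\mathcal E(C)$. It is a multiplier Hopf \*-algebra with integrals, with $\widehat\Delta(\rho)(x\otimes y)=\rho(xy)$. Evaluation identifies $C$ with the dual of $\widehat C$.

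We also need the following, from [KVD] and [VD98]; see [K97, Section 1].

**(F4)** An algebraic quantum group has a positive right integral, and its dual is an algebraic quantum group.

## 3. Existence of an integral

Let $D\subset A$ be a left $\mathcal E$-submodule. Slicing shows that $\Delta(x)(1\otimes c)$ and $(1\otimes c)\Delta(x)$ lie in $D\otimes A$ for $x\in D$. Hence
$$W(x\otimes c)=\Delta(x)(1\otimes c)$$
is a bijection of $D\otimes A$, with inverse $y\otimes d\mapsto y_{(1)}\otimes S(y_{(2)})d$. A sesquilinear form on $D$ gives an $A$-valued form on $D\otimes A$:
$$[x\otimes c,\;y\otimes d]=\langle x,y\rangle\,d^*c.$$
For any functional $\rho$ on $A$ and $\nu=\rho(d^*\cdot c)$, the definitions give
$$\rho[W(x\otimes c),y\otimes d]=\langle\nu\triangleright x,y\rangle,\qquad\rho[x\otimes c,W^{-1}(y\otimes d)]=\langle x,\nu^*\triangleright y\rangle.\tag{2}$$
This proves the following lemma.

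**Lemma 1.** *A form on $D$ is invariant if and only if $W$ preserves $[\cdot,\cdot]$. It suffices to check invariance for $\nu=\rho(d^*\cdot c)$, where $c,d\in A$ and $\rho$ runs through a set of functionals separating the points of $A$.* ∎

**Lemma 2.** *Let $f\in A$. Suppose that every finite subset of $A$ lies in a submodule $D\ni f$ carrying an invariant form with $\langle f,f\rangle\ne0$. Then $A$ has a right integral.*

*Proof.* A functional is right invariant exactly when it kills all elements $\nu\triangleright a-\nu(1)a$. Suppose there is no right integral. Then these elements span $A$.

On $A\otimes A$, define
$$\nu\bullet(y\otimes x)=y_{(1)}\otimes x_{(1)}\,\nu(y_{(2)}x_{(2)}),\qquad T(y\otimes x)=(1\otimes y)\Delta(x).$$
The map $T$ is bijective, and coassociativity gives
$$T(\nu\bullet(y\otimes x))=x_{(1)}\otimes y_{(1)}x_{(2)}\,\nu(y_{(2)}x_{(3)})=(\iota\otimes(\nu\triangleright\cdot))\,T(y\otimes x).$$
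We can therefore write
$$f^*\otimes f=\sum_j\big(\nu_j\bullet Z_j-\nu_j(1)Z_j\big),\qquad Z_j\in A\otimes A.$$
Choose $D$ as in the hypothesis, with every $Z_j\in D^*\otimes D$, where $D^*=\{x^*:x\in D\}$. The space $D^*\otimes D$ is stable under each $\nu\bullet$. Define a linear functional on it by $\beta(y\otimes x)=\langle x,y^*\rangle$. If $\nu=\nu(e\cdot e)$, Lemma 1 gives
$$\beta(\nu\bullet(y\otimes x))=\nu[W(x\otimes e),W(y^*\otimes e)]=\nu(1)\beta(y\otimes x).$$
Hence $\langle f,f\rangle=\beta(f^*\otimes f)=0$, a contradiction. ∎

For $f\in P$, give $D_f=\mathcal E\triangleright f$ the form
$$\langle\nu\triangleright f,\nu'\triangleright f\rangle=(\nu'^*\nu)(f)=\nu'^*(\nu\triangleright f).$$
The right side is positive semidefinite, hence Hermitian, in $(\nu,\nu')$, and it depends on $\nu$ only through $\nu\triangleright f$. So the form is well defined, and it is clearly invariant. It is an inner product, because by Cauchy–Schwarz a null vector is killed by all of $\mathcal E$. Also $\langle x,f\rangle=\varepsilon(x)$. In particular $\varepsilon(f)>0$ if $f\ne0$.

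**Proposition 3.** *Condition (b) of Theorem A implies that $A$ has an integral.*

*Proof.* Fix $0\neq f\in P$. Every finite subset of $A$ lies in some $D=D_{f_1}+\dots+D_{f_n}$, with $f_i\in P$ and $f_1=f$. Let $s:\bigoplus D_{f_i}\to D$ be the sum map. Let $H$ be the Hilbert space completion of $\bigoplus D_{f_i}$, and let $p$ be the projection onto $(\ker s)^\perp$. Define a form on $D$ by
$$\langle sx,sy\rangle=\langle px,py\rangle.$$

Let $\theta$ be a positive functional on $A$, and let $\nu=\theta(d^*\cdot c)$. By (2), Lemma 1 and Cauchy–Schwarz for $\theta[\cdot,\cdot]$, on each $D_{f_i}$ we have
$$|\langle\nu\triangleright x,y\rangle|\le\theta(c^*c)^{1/2}\theta(d^*d)^{1/2}\|x\|\,\|y\|.$$
So $\nu$ and $\nu^*$ act on $H$ as mutually adjoint bounded operators. Both preserve $\ker s$, hence both commute with $p$. The form on $D$ is thus invariant under these $\nu$. Since positive functionals separate points, it is invariant by Lemma 1.

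The vector $\xi=(f_1,\dots,f_n)$ satisfies $\langle x,\xi\rangle=\varepsilon(sx)$. Hence $p\xi=\xi$, and $|\varepsilon(sx)|\le\|px\|\,\|\xi\|$. As $\varepsilon(f)>0$, we get $\langle f,f\rangle>0$ in $D$. Now apply Lemma 2. ∎

## 4. Automatic positivity

**Proposition 4.** *Let $C$ be a multiplier Hopf \*-algebra with an integral. Let $\widehat C_+$ be the set of positive functionals on $C$ that belong to $\widehat C$. If $\widehat C_+$ spans $\widehat C$, then $C$ has a positive left integral.*

Taking a real or imaginary part, we may assume $\varphi(x^*)=\overline{\varphi(x)}$. Then (F2) gives $\delta=\delta^*$ and $|\tau|=1$, and each $\gamma\in\{S^2,\sigma,\sigma'\}$ satisfies
$$\gamma(x^*)=\gamma^{-1}(x)^*,\qquad\varphi\gamma\in\mathbb C\varphi.\tag{3}$$

Each $\theta\in\widehat C_+$ is positive on $M(C)$. So it is Hermitian, and $\theta(1)>0$ unless $\theta=0$. The cone $\widehat C_+$ is stable under $\theta\mapsto\theta^c=\theta(c^*\cdot c)$. It is also stable under convolution, because $(\theta\theta')(x^*x)=(\theta\otimes\theta')(X^*X)$ with $X=\Delta(x)(e\otimes e)$ for a suitable $e$.

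### Step 1. A canonical C\*-norm

Fix $c\in C$ and $\rho=\psi(d\,\cdot)\in\widehat C_+$. Write $d\otimes c^*=\sum(1\otimes p_i)\Delta(q_i)$. Then
$$c^*(x\triangleleft\rho)=\sum_i\psi(q_ix)\,p_i.$$
So for all $\theta\in\widehat C_+$, the functional $\rho\theta^c$ lies in the fixed finite-dimensional space $F=\operatorname{span}\{\psi(q_i\,\cdot)\}$.

On the closed cone $F\cap\widehat C_+$, the linear function $\omega\mapsto\omega(1)$ is strictly positive away from $0$. It therefore dominates a norm there. Since $(\rho\theta^c)(1)=\rho(1)\theta(c^*c)$, we obtain
$$|\theta(c^*(x\triangleleft\rho)c)|\le M\,\theta(c^*c),$$
with $M$ depending on $x,\rho,c$ but not on $\theta$.

The elements $x\triangleleft\rho$, with $x\in C$ and $\rho\in\widehat C_+$, span $C$. Expressing $cc^*$ in terms of them gives a constant $M_c$ with $\theta((c^*c)^2)\le M_c\,\theta(c^*c)$. Since $\theta(c^*c)^2\le\theta(1)\theta((c^*c)^2)$, it follows that
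$$\theta(c^*c)\le M_c\,\theta(1)\qquad(\theta\in\widehat C_+).$$

Applied to the functionals $\theta^x$, this shows that the direct sum of the GNS representations of all $\theta\in\widehat C_+$ acts by bounded operators. It is faithful, since $\widehat C$ separates points. We get a C\*-norm
$$\|c\|^2=\sup\{\theta(c^*c):\theta\in\widehat C_+,\ \theta(1)=1\}.$$

Let $\overline C$ be the completion. Order and functional calculus will refer to $\overline C$. Each $\theta\in\widehat C_+$ extends to a positive functional on $\overline C$ of norm at most $\theta(1)$. Thus all elements of $\widehat C$ are bounded. They separate the points of $\overline C$, since they include the GNS coefficients $\theta(y^*\cdot x)$.

### Step 2. Local finiteness

An operator is *locally finite* if every vector lies in a finite-dimensional invariant subspace. This step adapts an argument of De Commer and Van Daele [DV], who work with positive Haar functionals or weights.

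Put $\kappa=\sigma S^{-2}$ and $\kappa'=\sigma'S^2$. By (F2), $\kappa=(\iota\otimes\chi)\Delta$ and $\kappa'=(\chi\otimes\iota)\Delta$, where $\chi=\varepsilon\sigma=\varepsilon\sigma'$. Hence $(\kappa\otimes\kappa'^{-1})\Delta=\Delta$.

Given $a\in C$ and $b\ne0$, write $a\otimes b=\sum\Delta(p_i)(1\otimes q_i)$. For $n\in\mathbb Z$,
$$\kappa^{2n}(a)\otimes b^*\kappa'^{-2n}(b)=\sum_i(1\otimes b^*)\Delta(p_i)(1\otimes\kappa'^{-2n}(q_i)).$$
The left leg of the right side lies in a finite-dimensional space independent of $n$. With $c=\kappa'^{-n}(b)$, we have $b^*\kappa'^{-2n}(b)=\kappa'^{-n}(c^*c)\neq0$. So $\kappa$ is locally finite. Interchanging the legs proves the same for $\kappa'$.

Next take $0\ne\theta=\varphi(\cdot\,c)\in\widehat C_+$, and write $a\otimes c=\sum\Delta(p_i)(q_i\otimes1)$. Multiplying by $\Delta(\delta^{2n})$ and applying $\iota\otimes\varphi$ gives
$$\theta(\delta^{2n})\,\delta^{2n}a=\sum_i\varphi(\delta^{2n}p_i)\,q_i.$$
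Here $\theta(\delta^{2n})\theta(\delta^{-2n})\ge\theta(1)^2>0$. So left multiplication by $\delta$ is locally finite. By taking adjoints, so is right multiplication.

The operators $\kappa,\kappa',\operatorname{Ad}(\delta)$ commute, and $S^4=\kappa'\kappa^{-1}\operatorname{Ad}(\delta)^{-1}$. Hence $S^2,\sigma,\sigma'$ are locally finite.

### Step 3. Diagonalization

On any finite-dimensional subspace of $C$, some $\theta\in\widehat C_+$ gives an inner product $\theta(y^*x)$. Left multiplication by $\delta$ is symmetric for such forms. It is therefore diagonalizable on $C$, with non-zero real eigenvalues.

Let $\gamma\in\{S^2,\sigma,\sigma'\}$, and let $u$ be the unipotent part of its Jordan decomposition. Then $u$ is an automorphism, and $\partial=\log u$ is a locally nilpotent derivation. By (3), $\partial(x^*)=-\partial(x)^*$ and $\varphi\partial=0$. So for real $t$, the map $\exp(it\partial)$ is a \*-automorphism preserving $\varphi$. It permutes $\widehat C_+$ and is thus isometric. The bounded polynomial $t\mapsto\exp(it\partial)(x)$ must be constant. Hence $\partial=0$, and $\gamma$ is diagonalizable.

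To locate the eigenvalues we use the following observation.

> *Let $\gamma\in\{S,\sigma,\sigma'\}$. If $\gamma(y)=\zeta y'$, with $y,y'\in C$ positive and non-zero, then $\zeta>0$.*

Otherwise, after rescaling $y'$, we have $|\zeta|=1$ and $\zeta\neq1$. Take $R\ge\|y\|,\|y'\|$. By Mergelyan's theorem there are polynomials $p_n$, with $p_n(0)=0$, converging uniformly to $z$ on $[0,R]$ and to $0$ on $\zeta[0,R]$. For $\rho\in\widehat C$, both $\rho$ and $\rho\gamma$ belong to $\widehat C$, so both are bounded. Hence
$$\rho\gamma(y)=\lim\rho\gamma(p_n(y))=\lim\rho(p_n(\zeta y'))=0.$$
This gives $\gamma(y)=0$, a contradiction.

Let $b\neq 0$. If $\sigma(b)=tb$, then $\sigma(b^*b)=(t/\bar t)\,b^*b$, so $t$ is real. The same holds for $\sigma'$. If $S^2(b)=tb$, then $S(b^*b)=\bar t^{-1}S(b)S(b)^*$, so $t>0$. Since $\varphi$ is non-zero on some eigenvector of $S^2$, the scalar $\tau$ is one of its eigenvalues. Hence $\tau=1$.

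Thus $S^2,\sigma,\sigma'$ preserve $\varphi$ and fix $\delta$. Their joint eigenspaces give a grading
$$C=\bigoplus_{t\in(\mathbb R^\times)^3}C_t,\qquad C_t^*=C_{t^{-1}}.$$
Let $C^0$ be the joint fixed algebra, and let $E:C\to C^0$ be the projection along the other components. Then
$$\varphi E=\varphi,\qquad E(x^*x)=\sum_tx_t^*x_t.\tag{4}$$
By (F2), elements of $C^0$ commute with $\delta$, and $S$ restricts to a \*-preserving involution of $C^0$.

### Step 4. Densities of positive functionals have a common sign

Write $\theta_v=\varphi(\cdot\,v)$, and consider the convex cone
$$V=\{v\in C^0:\theta_v\text{ is positive}\}.$$
If $\theta_a$ is positive, then so is $\theta_{E(a)}=\theta_aE$, by (4). Hence $V$ spans $C^0$. Each $v\in V$ is self-adjoint, because $\theta_v$ is Hermitian and $\overline{\theta_v(x^*)}=\theta_{v^*}(x)$.

Let $V_d=\{v\in V:\delta v=dv\}$. The $\delta$-eigencomponents of $v\in V$ have the form $r(\delta)^2v$ for real polynomials $r$, and $\theta_{r(\delta)^2v}=\theta_v(r(\delta)\cdot r(\delta))$ is positive. So every element of $V$ is a finite sum of elements of the cones $V_d$. In the same way, $p(v)^2v\in V_d$ whenever $v\in V_d$ and $p$ is a real polynomial.

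Let $v\in V_d$ and $w\in V_{d'}$. Apply (1) with $a=w$ and $b=S(v)$, using $\psi=\varphi S^{-1}$ and $\psi(v\,\cdot)=d\,\theta_v$. This gives two expressions for one element of $C$:
$$z(v,w):=(\iota\otimes\theta_w)\Delta(Sv)=d\,(\theta_v\otimes\iota)\Delta(Sw).\tag{5}$$
By left invariance,
$$\varphi(z(v,w))=dd'\,\varphi(v)\varphi(w).\tag{6}$$

For $s=\pm1$, put $v^{(s)}=\max(sv,0)\in\overline C$. We note that
$$v^{(s)}\ne0\ \Longrightarrow\ \theta_v\big((v^{(s)})^2\big)>0.\tag{7}$$
Indeed, if this number is zero, then $\theta_v(xv^{(s)})=0$ for all $x\in C$. So the extension of every $\varphi(x\,\cdot)$ kills $v^{(s)}v=s(v^{(s)})^2$, and $v^{(s)}=0$ by Step 1.

**Claim.** *If $v^{(s)}\neq0$ and $w^{(s')}\ne0$, then $s'=s\operatorname{sgn}(d)$.*

Suppose instead that $s'\operatorname{sgn}(d)=-s$. Take an interval containing $0$ and the spectra of $v,w,Sv,Sw$. Choose real polynomials $p_n,q_n$, vanishing at $0$, that converge uniformly on it to $\max(st,0)$ and $\max(s't,0)$ respectively. Put
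$$v_n=p_n(v)^2v,\qquad w_n=q_n(w)^2w,\qquad z_n=z(v_n,w_n).$$
By (7), $\varphi(v_n)$ and $\varphi(w_n)$ have strictly positive limits. By (6), $\varphi(z_n)$ has a non-zero limit.

The self-adjoint elements $sS(v_n)$ and $s'S(w_n)$ converge in norm to positive elements. For $\rho\in\widehat C_+$, equation (5) gives
$$\rho(z_n)=(\rho\theta_{w_n})(Sv_n)=d\,(\theta_{v_n}\rho)(Sw_n).$$
The two convolution products are positive functionals. Their norms are at most $\rho(1)\varphi(w_n)$ and $\rho(1)\varphi(v_n)$, so they are uniformly bounded. The first expression gives $\liminf s\rho(z_n)\ge0$, and the second gives $\liminf(-s)\rho(z_n)\ge0$. Therefore $\rho(z_n)\to0$. By linearity this holds for every $\rho\in\widehat C$.

Choose $e\in C$ such that left multiplication by $1\otimes e$ fixes $(v\otimes1)\Delta(Sw)\in C\otimes C$. Since
$$z_n=d\,(\varphi\otimes\iota)\big((p_n(v)^2\otimes1)\,(v\otimes1)\Delta(Sw)\,\Delta(q_n(Sw)^2)\big),$$
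we have $ez_n=z_n$ for all $n$. Taking $\rho=\varphi(e\,\cdot)$ gives $\varphi(z_n)\to0$. This contradiction proves the claim.

Fix one non-zero $v$ in some $V_d$, and a sign $s$ with $v^{(s)}\ne0$. Put $s_0=s\operatorname{sgn}(d)$. The claim shows that $s_0w\ge0$ for all $w$ in every $V_{d'}$, hence for all $w\in V$. Replacing $\varphi$ by $s_0\varphi$ replaces $V$ by $s_0V$. So we may assume that every element of $V$ is positive in $\overline C$.

### Step 5. Positivity of $\varphi$

Let $b\in C_t$ and $y=b^*b\in C^0$. Since $V$ spans $C^0$ and consists of self-adjoint elements, $y=w-w'$ with $w,w'\in V$. Thus $0\le y\le w$. For every real polynomial $p$,
$$\varphi(y\,w\,p(w)^2)=\theta_w\big(p(w)b^*b\,p(w)\big)\ge0.$$
Choose $e$ with $ey=y$, and let $\lambda$ be the bounded extension of $\varphi(e\,\cdot)$. Polynomial approximation gives $\lambda(yw(w+\eta)^{-1})\ge0$ for all $\eta>0$. Because $y\le w$,
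$$\|y-yw(w+\eta)^{-1}\|\le\eta\,\|y\|^{1/2}\,\|(w+\eta)^{-1}w(w+\eta)^{-1}\|^{1/2}\le\tfrac12(\eta\|y\|)^{1/2}.$$
Letting $\eta\to0$ gives $\varphi(b^*b)\ge0$. By (4), $\varphi$ is positive. This proves Proposition 4. ∎

## 5. Proof of Theorem A

**(a)⇒(b) and (d).** Let $\psi$ be a positive right integral, which exists by (F4). The form $\langle x,y\rangle=\psi(y^*x)$ is an inner product. It is invariant by Lemma 1 and right invariance. Put $f_x=(\psi\otimes\iota)((x^*\otimes1)\Delta(x))$. Then $\nu(f_x)=\langle\nu\triangleright x,x\rangle$, so $f_x\in P$. By polarization and surjectivity of the Galois maps, these elements span $A$. The positive functionals $\psi(c^*\cdot c)$ separate points, by polarization and faithfulness.

**(b)⇒(c).** This is Proposition 3.

**(c)⇒(a).** Put $C=\widehat A$, so that $\widehat C=A$. Elements of $P$ are positive functionals on $C\subset\mathcal E$, so $\widehat C_+$ spans $\widehat C$. By Proposition 4, $C$ is an algebraic quantum group. By (F4), so is $A$.

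**(d)⇒(a).** Lemma 2, with $D=A$, gives an integral. Put $C=\widehat A$ again. It suffices to show that $\widehat C_+$ spans $A$.

For $f\in P$ and $x,y\in A$, put
$$f_{x,y}=(\langle\cdot,y\rangle\otimes\iota)((1\otimes f)\Delta(x)).$$
The functionals $\langle\cdot,y\rangle$ separate points, and the tensors $(1\otimes f)\Delta(x)(c\otimes1)$ span $A\otimes fA$. So the span of the $f_{x,y}$ contains $fA$.

For $b\in C$ we have $b(f_{x,x})=\langle b(f\,\cdot)\triangleright x,x\rangle$. Regard $f$ as a positive functional on $C$, and choose $e=e^*\in C$ with $f=f(e\cdot e)$. Then
$$(b^*b)(f\,\cdot)=(f\otimes\iota)(X^*X),\qquad X=\widehat\Delta(b)(e\otimes1)\in C\otimes C.$$
By positivity of $f$, this is a finite sum $\sum c_j^*c_j$ in $C$. Therefore $(b^*b)(f_{x,x})=\sum\|c_j\triangleright x\|^2\ge0$. By polarization, $PA\subset\operatorname{span}\widehat C_+$.

It remains to see that $PA$ spans $A$. Fix $0\neq f\in P$. Each $\nu\triangleright f\triangleleft\nu^*$ lies in $P$, so $D_f\subset\operatorname{span}P$ by polarization. Let $\varphi$ be a left integral on $A$, and choose $a$ with $\varphi(fa)=1$. For every $c\in A$,
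$$\Delta(fa)(c\otimes1)\in\Delta(f)(A\otimes A)\subset\operatorname{span}(D_fA)\otimes A.$$
Applying $\iota\otimes\varphi$ gives $c\in\operatorname{span}(D_fA)$. ∎

## 6. Proof of Theorem B

Necessity is part of [KVD] and [K97]. For sufficiency, let $h$ be a group-like projection. Then $\varepsilon(h)=1$ and $S(h)=h$ [LV, remarks after Proposition 1.6]. We combine the averaging argument of [VD95] with an analysis of the legs of $\Delta(h)$, in the spirit of [VD96] and [LV].

**Averaging.** Let $\mathcal S$ be the set of states $\omega$ on $B$ with $\omega(h)=1$. This is the weak\* compact state space of $hBh$. Its elements satisfy $\omega=\omega(h\,\cdot)=\omega(\cdot\,h)$, so they restrict to elements of $\mathcal E$. The set $\mathcal S$ is closed under convolution, which is separately continuous on it.

Given $\omega\in\mathcal S$, let $\mu$ be a cluster point of $\frac1n\sum_{k=1}^n\omega^k$. Then $\mu\omega=\omega\mu=\mu$. For $a\in A$, put $x=\mu\triangleright a$ and $Y=\Delta(x)-x\otimes1$. Since $\omega\triangleright x=x$, expanding gives $(\mu\otimes\omega)(Y^*Y)=0$. Hence $(\mu\otimes\omega)((c\otimes d)Y)=0$ for all $c,d\in A$. This says that the functional
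$$p\otimes q\mapsto\mu(p)\big(\omega(d(\mu\triangleright q))-\omega(d)\mu(q)\big)$$
kills every $(c\otimes1)\Delta(a)$. So it is zero. Taking $p=h$ shows that the closed set
$$K_\omega=\{\mu\in\mathcal S:\ \omega(d(\mu\triangleright q))=\omega(d)\mu(q)\text{ for all }d,q\in A\}$$
is non-empty.

Put $y_q=(\mu\triangleright q)h-\mu(q)h$. Then $\mu\in K_\omega$ if and only if $\omega(y_q^*y_q)=0$ for all $q$. So $K_{(\omega+\omega')/2}\subset K_\omega\cap K_{\omega'}$, and by compactness some $\mu$ lies in every $K_\omega$. Since $y_q^*y_q\in hBh$, all $y_q$ vanish for this $\mu$.

The positive map $E(q)=\mu\triangleright q$ therefore satisfies $E(q)h=\mu(q)h$. As $\Delta E=(\iota\otimes E)\Delta$, it takes values in the subalgebra
$$N=\{x\in A:\Delta(x)(1\otimes h)=x\otimes h\}.$$
It is the identity on $N$. So $N=E(A)$ is self-adjoint, and $E(nc)=nE(c)$ for $n\in N$ and $c\in A$.

**The structure of $N$.** Apply $a\otimes b\mapsto(S(a)\otimes1)\Delta(b)$ to the equation defining $N$. This gives
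$$(1\otimes x)\Delta(h)=(S(x)\otimes1)\Delta(h)\qquad(x\in N).\tag{8}$$
Let $L=h\triangleleft\mathcal E$, a self-adjoint subspace of $N$. If $n=h\triangleleft\nu$ and $\nu=\nu(\cdot\,e)$, then
$$xn=\big(\nu(S(x)\,\cdot)\otimes\iota\big)\big(\Delta(h)(e\otimes1)\big)\qquad(x\in N).$$
So $Nn$ is a finite-dimensional subspace of $L$. By taking adjoints, so is $nN$.

For $c\in A$, write $(S(c)\otimes1)\Delta(h)=\sum p_i\otimes n_i$ with $n_i\in L$. The antipode identity gives $c=\sum n_iS^{-1}(p_i)$. Thus $LA$ spans $A$, and applying $E$ shows $N=L$.

Every element of $N$ now lies in a finite-dimensional \*-ideal. Since $N$ has a C\*-norm, $N=\bigoplus_zNz$ is an algebraic direct sum of matrix algebras, indexed by its minimal central projections.

Because $S(h)=h$, we have $S(N)=\mathcal E\triangleright h$, which is self-adjoint. So $S(N)$ is the direct sum of the matrix \*-algebras $S(Nz)$, with units $S(z)$. Also $AS(N)$ spans $A$. Hence each $c\in A$ is a finite sum $\sum_zcS(z)$.

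**The integral.** By (8),
$$p_z=(1\otimes z)\Delta(h)=(S(z)\otimes1)\Delta(h)$$
lies in $S(Nz)\otimes Nz$. It is a projection, since $z$ commutes with the right leg $L=N$ of $\Delta(h)$. Let $\operatorname{Tr}_z$ be the trace of $Nz$, and put $g_z=(\iota\otimes\operatorname{Tr}_z)(p_z)\ge0$.

Suppose that $S(k)g_zS(k)^*=0$ with $k\in Nz$. Then $(1\otimes k)\Delta(h)=(S(k)\otimes1)p_z=0$. So $kN=0$, and $k=0$. Thus $g_z$ is invertible in $S(Nz)$. Choose $k_z\in Nz$ with $S(k_z)=g_z^{-1/2}$, and define a positive functional on $N$ by
$$t(x)=\sum_z\operatorname{Tr}_z(k_zxk_z^*).$$
By (8), $(\iota\otimes t)(p_z)=S(k_z)g_zS(k_z)^*=S(z)$. Summing gives $(\iota\otimes t)((c\otimes1)\Delta(h))=c$ for all $c\in A$. Hence $t(h\triangleleft\nu)=\nu(1)$ for all $\nu\in\mathcal E$.

Since $N=h\triangleleft\mathcal E$, it follows that $t(x\triangleleft\nu)=\nu(1)t(x)$ for all $x\in N$. Finally, $E$ commutes with $\triangleleft\,\nu$. So $\varphi=tE$ is positive and left invariant, with $\varphi(h)=1$. ∎

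## 7. Applications

**Corollary 5.** *Let $A$ be an algebraic quantum group, and let $\pi:A\to A_1$ be a surjective morphism of multiplier Hopf \*-algebras, with $A_1\ne0$. Then $A_1$ is an algebraic quantum group if and only if it has a C\*-norm, if and only if it has an integral.*

*Proof.* The map $\pi$ intertwines the coproducts, hence the antipodes. So $\nu\mapsto\nu\pi$ is a \*-homomorphism $\mathcal E(A_1)\to\mathcal E(A)$, and $\pi$ preserves positive definiteness. Thus $A_1$ is spanned by positive definite elements. Apply Theorem A, together with the C\*-norm from [KVD]. ∎

We can also define non-compact quantum groups by generators and relations, as is customary in the compact case.

Let $R_0\subset R_1\subset X\times X$ be non-empty symmetric relations. Assume that the graph $(X,R_0)$ is connected and that $(X,R_1)$ is locally finite. Let $\mathcal T$ be any family of bounded operators $T:\ell^2(X^k)\to\ell^2(X^l)$, with varying $k,l\ge1$. Assume that it contains a projection $p$ on $\ell^2(X^2)$ with
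$$\ell^2(R_0)\subset\operatorname{ran}p\subset\ell^2(R_1).$$

A *model* is a unitary $u=(u_{xy})$ on $\ell^2(X)\otimes K$, for a Hilbert space $K$, with self-adjoint entries and
$$(T\otimes1)u^{(k)}=u^{(l)}(T\otimes1)\qquad(T\in\mathcal T).$$
Here $u^{(k)}$ is the unitary with entries $u_{x_1y_1}\cdots u_{x_ky_k}$. Let $u$ be a direct sum of enough models that every polynomial relation among its entries holds in all models. Let $A(\mathcal T)$ be the algebra generated by these entries.

**Corollary 6.** *$A(\mathcal T)$ is an algebraic quantum group, with $\Delta(u_{xy})=\sum_zu_{xz}\otimes u_{zy}$.*

*Proof.* Write $A=A(\mathcal T)$. Since $u^{(2)}$ commutes with $p\otimes 1$, we have $u_{xy}u_{x'y'}=0$ whenever one of $(x,x')$, $(y,y')$ is in $R_0$ and the other is outside $R_1$.

Suppose $x,x'$ are joined by an $R_0$-path of length $m\geq 1$. Inserting $1=\sum_zu_{x''z}^2$ at each intermediate vertex $x''$ shows that $u_{xy}u_{x'y'}=0$ unless $y,y'$ are joined by an $R_1$-path of length $m$. The same holds with rows and columns interchanged. So, for each $a\in A$, all but finitely many entries in a given row or column of $u$ annihilate $a$ on both sides. By induction, the same is true of each $v=u^{(k)}$.

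The matrix $\big(\sum_zu_{xz}\otimes u_{zy}\big)$ is a model, so $\Delta$ is a well-defined \*-homomorphism. Let $j:B(K)\to B(\overline K)$ be the canonical linear \*-anti-isomorphism. Then $(j(u_{yx}))$ is also a model, because its $k$-th tensor power is obtained by applying $j$ to the entries of $(u^{(k)})^*$. This gives an involutive \*-anti-automorphism $S$ of $A$. We have
$$\Delta(v_{ij})=\sum_mv_{im}\otimes v_{mj},\qquad S(v_{ij})=v_{ji}^*.$$

By the finiteness just proved, $\Delta$ is a coassociative map into $M(A\otimes A)$ whose Galois maps take values in $A\otimes A$. The maps
$$a\otimes b\mapsto(\iota\otimes S)((1\otimes Sb)\Delta(a)),\qquad a\otimes b\mapsto(S\otimes\iota)(\Delta(b)(Sa\otimes1))$$
are inverse to $a\otimes b\mapsto\Delta(a)(1\otimes b)$ and $a\otimes b\mapsto(a\otimes1)\Delta(b)$ respectively. On the spanning elements $v_{ij}$, this is exactly the unitarity of $v$. So $A$ is a multiplier Hopf \*-algebra. It is non-zero, since the identity matrix is a model.

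For finitely supported scalars $(\lambda_i)$ and $\nu\in\mathcal E$,
$$(\nu^*\nu)\Big(\sum_{i,j}\bar\lambda_i\lambda_jv_{ij}\Big)=\sum_m\Big|\sum_j\lambda_j\nu(v_{mj})\Big|^2\ge0.$$
By polarization, $P$ spans $A$. As $A$ is a \*-algebra of operators, Theorem A(b) applies. ∎

If $\mathcal T$ consists of pointwise multiplication $\ell^2(X^2)\to\ell^2(X)$ and the edge projection of a connected locally finite graph, we recover the existence of the Haar weights in [RV]. In general $\mathcal T$ need not contain a multiplication, and its operators need not be $\ell^\infty(X)$-bimodular. The data then do not supply the action on a discrete quantum space from which [RV] and [R24] start.
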